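\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\card}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Post}{Post}

\begin{document}
\title{Almost all finite groupoids are antiassociative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost all binary operations on a finite set satisfy no nontrivial bracketing identity, as suggested by Cs\'ak\'any and Waldhauser, and we count the exceptions asymptotically. On an $n$-element set their proportion is $(c+o(1))\,n^{n+\kappa}\lambda^{-n}e^{-n^2/2}$, where $c>0$, $\kappa=0.3327\ldots$ and $\lambda=7.966\ldots$. The same formula, with a larger $c$, holds for arbitrary linear identities. In a typical exception, repeated squaring of the underlying set ends in a subgroupoid of bounded order. Among surjective operations the proportion of exceptions drops to $e^{-(1+o(1))n^2}$.
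\end{abstract}

\maketitle

\section{Introduction}

The product $x_1\circ\dots\circ x_N$ can be bracketed in $C_{N-1}$ ways, where $C_{N-1}$ is a Catalan number. For an associative operation all these bracketings agree. An operation that is not associative may still identify some of them, that is, it may satisfy a nontrivial \emph{bracketing identity}; subtraction and the commutator of a solvable group are examples. An operation satisfying no such identity, for any $N$, is called \emph{antiassociative}. Its \emph{associative spectrum}, the sequence counting the operations induced by bracketings, is then as large as possible.

When they introduced associative spectra, Cs\'ak\'any and Waldhauser \cite{CW} suggested that almost all binary operations on a finite set are antiassociative. Lehtonen and Waldhauser recall this as a plausible statement at the beginning of \cite{LW}. It concerns infinitely many identities at once, so the real issue is to control identities that are very long compared with the order of the groupoid.

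Earlier results deal with special classes. Belousov \cite[Theorem~4]{Bel} showed that a quasigroup with a nontrivial bracketing identity is \emph{affine}: its operation is $\varphi_0(x)+c+\varphi_1(y)$ for a group $(A,+)$, automorphisms $\varphi_0,\varphi_1$ and an element $c$ (see \cite{LW} for this formulation). The identities of the linear quasigroups, where $c=0$, are classified in \cite{LW}, and the antiassociative graph algebras are described in \cite{LW2}. Geoghegan and Guzm\'an \cite{GG} proved that a nonassociative groupoid with a neutral element is antiassociative. Braitt, Hobby and Silberger \cite[Theorem~3.2]{BHS} gave a sufficient condition in terms of inputs on which many bracketings take prescribed values. Quasigroups, graph algebras and groupoids with a neutral element all form vanishing proportions of the finite groupoids.

In this paper we confirm the suggestion of Cs\'ak\'any and Waldhauser and determine how often it fails. The qualitative statement has a short proof: under two mild conditions, which almost all groupoids satisfy, a nontrivial bracketing identity forces cancellativity (Theorem~\ref{thm:cancel} and Corollary~\ref{cor:almostall}). Our main result is the asymptotic formula
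\[
(c+o(1))\,n^{n+\kappa}\lambda^{-n}e^{-n^2/2}
\]
for the proportion of operations on $n$ elements that are not antiassociative (Theorem~\ref{thm:main}). The constants $\kappa$ and $\lambda$ are explicit, and $c$ is given by a convergent series. The theorem also covers all \emph{linear} identities, in which no variable is repeated on either side. Hence the associative-commutative spectrum of Huang and Lehtonen \cite{HL} is almost always maximal too.

The proof explains where the exceptions come from. Replace $A$ by $A\circ A$ repeatedly until nothing changes, and call the result the core. A finite groupoid is antiassociative exactly when its core is. We show that large cores with a nontrivial bracketing identity are very rare (Theorem~\ref{thm:surj}), so that almost every exception collapses to a core of bounded order (Corollary~\ref{cor:core}). To treat identities of unbounded length, we find sets of elements that can be told apart and follow them along a path in a binary tree. A suitable expansion property keeps these sets large however long the path is.

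Three ingredients have precedents. Removing a common subterm $(yz)$ from an identity of a surjective groupoid is used in \cite{GG}. Bounding the number of subfunctions of a formula goes back to Nechiporuk \cite{Nec}. Our recurrence for groupoids with a given core is modelled on the enumeration of acyclic digraphs by Robinson \cite{Rob} and Stanley \cite{Sta}.

\section{Preliminaries}

\subsection{Groupoids, identities, cores}

A \emph{groupoid} $\alg A=(A,\circ)$ is a nonempty set with a binary operation. It is \emph{surjective} if $A\circ A=A$. A term is \emph{linear} if no variable occurs in it twice, and an identity $t\approx t'$ is linear if both sides are. It is \emph{nontrivial} if $t\ne t'$. A \emph{bracketing} of size $N$ is a linear term whose variables, read from left to right, are $x_1,\dots,x_N$. A \emph{bracketing identity} equates two bracketings of the same size.

We write $[n]=\{1,\dots,n\}$. A \emph{random groupoid} of order $n$ is chosen uniformly from the $n^{n^2}$ groupoids on $[n]$. Thus the cells of its multiplication table are filled independently and uniformly.

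Put $A^{(0)}=A$ and $A^{(k+1)}=A^{(k)}\circ A^{(k)}$. These sets form a descending chain of subgroupoids. If $A$ is finite, the chain stabilises at a surjective subgroupoid, which we call the \emph{core} of $\alg A$. Groupoids with a one-element core are the finite \emph{solvable} groupoids of \cite{GG}.

\begin{lemma}\label{lem:core}
A finite groupoid satisfies a nontrivial bracketing identity if and only if its core does. The same holds for linear identities.
\end{lemma}

\begin{proof}
Identities pass to subgroupoids. Conversely, let the core $A^{(k)}$ satisfy $t\approx t'$. A linear term shaped like the complete binary tree of height $k$ has range $A^{(k)}$. Substitute such terms, in disjoint sets of variables, for the variables of $t\approx t'$. This gives a nontrivial identity of the same kind that holds in $\alg A$.
\end{proof}

\subsection{Addresses and translations}

We view terms as binary trees. The \emph{address} of a subterm is the word over $\{0,1\}$ that records the path to it from the root, with $0$ for left and $1$ for right. The empty word is $\varepsilon$. Put
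\[
x\circ_0y=x\circ y,\qquad x\circ_1y=y\circ x.
\]
For each word $w$ define a set $P_w$ of maps $A\to A$ by
\[
P_\varepsilon=\{\mathrm{id}\},\qquad
P_{w\ell}=\{x\mapsto\alpha(x\circ_\ell a):\alpha\in P_w,\ a\in A\}\quad(\ell\in\{0,1\}).
\]

\begin{definition}
Let $w,p,q$ be words and $\mu\in\{0,1\}$. We write $x\equiv_wx'$ if $\alpha(x)=\alpha(x')$ for all $\alpha\in P_w$. We write $(y,z)\sim^{w,\mu}_{p,q}(y',z')$ if
\[
\beta(y)\circ_\mu\gamma(z)\equiv_w\beta(y')\circ_\mu\gamma(z')\quad\text{for all }\beta\in P_p,\ \gamma\in P_q.
\]
An element is \emph{isolated} under an equivalence relation if its class is a singleton.
\end{definition}

Directly from the definition,
\begin{equation}\label{eq:step}
\begin{aligned}
x\equiv_{w\ell}x'&\iff\forall a\colon\ x\circ_\ell a\equiv_wx'\circ_\ell a,\\
(y,z)\sim^{w,\mu}_{p\ell,q}(y',z')&\iff\forall a\colon\ (y\circ_\ell a,z)\sim^{w,\mu}_{p,q}(y'\circ_\ell a,z'),
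\end{aligned}
\end{equation}
and likewise for the second coordinate and $q$.

In a surjective groupoid every linear term takes every value, and disjoint subterms of a linear term take their values independently. Consequently, if a variable has address $w$ in a linear term, then the maps obtained by fixing all other variables are exactly the members of $P_w$. If $y$ and $z$ have addresses $w\mu p$ and $w(1-\mu)q$, then the maps obtained by fixing all other variables are exactly the maps $\alpha(\beta(y)\circ_\mu\gamma(z))$ with $\alpha\in P_w$, $\beta\in P_p$, $\gamma\in P_q$. This lets us replace an identity by a condition on only one of its two trees.

\begin{lemma}\label{lem:reduce}
Let $\alg A$ be a surjective groupoid.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $\alg A$ satisfies a nontrivial bracketing identity, then for each $\mu\in\{0,1\}$ there are a word $w$ and a nonempty word $p$, all of whose letters are $1-\mu$, such that
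\[
y\circ_\mu z=y'\circ_\mu z'\implies(y,z)\sim^{w,\mu}_{p,\varepsilon}(y',z').
\]
\item If $\alg A$ satisfies a nontrivial linear identity, then for some $w$ one of the following holds:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\equiv_w$ is the total relation;
\item $y\circ z=y'\circ z'$ implies $z\circ y\equiv_wz'\circ y'$;
\item $\sim^{w,\mu}_{p,q}$ has at most $\card A$ classes for some $\mu$, $q$ and $p\ne\varepsilon$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a shortest nontrivial identity $t\approx t'$ of the given kind that holds in $\alg A$. Its sides have no common subterm $(yz)$ with $y,z$ variables. Otherwise we could replace that subterm by one variable, and the shorter identity would hold by surjectivity.

(i) Let $i$ be greatest such that $(x_ix_{i+1})$ is a subterm of one side, say of $t'$. Let $(t_0t_1)$ be the smallest subterm of $t$ containing $x_i$ and $x_{i+1}$, and let $w$ be its address. Then $x_i$ is the last variable of $t_0$, and $x_{i+1}$ is the first variable of $t_1$. The choice of $i$ forces $t_1=x_{i+1}$, and hence $t_0\ne x_i$. So the addresses of $x_i$ and $x_{i+1}$ in $t$ are $w01^k$ and $w1$, with $k\ge1$. Since $t'$ depends on these two variables only through their product, so does $t$. This is the claim for $\mu=0$. For $\mu=1$ take the least $i$ instead.

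(ii) If a variable occurs on one side only, at address $w$, then (a) holds. Otherwise $t'$ has a subterm $(yz)$ with $y,z$ variables, and $t$ depends on $y,z$ only through $y\circ z$. If $(zy)$ is a subterm of $t$, we get (b). If not, then $y$ and $z$ are not siblings in $t$. Their addresses, in some order, are then $w\mu p$ and $w(1-\mu)q$ with $p\ne\varepsilon$, and we get (c).
\end{proof}

\section{Bracketing identities and cancellation}

This section proves the qualitative form of our result. The later sections do not depend on it.

\begin{definition}
A groupoid is \emph{separating} if for all elements $c,u,v$ with $u\ne v$ there are elements $a,a'$ such that
\[
(a\circ c)\circ u\ne(a\circ c)\circ v\quad\text{and}\quad u\circ(c\circ a')\ne v\circ(c\circ a').
\]
\end{definition}

\begin{theorem}\label{thm:cancel}
If a surjective separating groupoid satisfies a nontrivial bracketing identity, then it is left and right cancellative. If it is also finite, then it is an affine quasigroup.
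\end{theorem}

\begin{proof}
The table of a separating groupoid has no two equal rows and no two equal columns. By \eqref{eq:step} and induction, every $\equiv_w$ is therefore the equality relation. Suppose that $y\circ z=y\circ z'$. Lemma~\ref{lem:reduce}(i) with $\mu=0$ gives $k\ge1$ such that $\beta(y)\circ z=\beta(y)\circ z'$ for all $\beta\in P_{1^k}$. The values $\beta(y)$ include the whole set $A\circ c$ for some $c$, so $z=z'$. Right cancellation follows in the same way from $\mu=1$. A finite cancellative groupoid is a quasigroup, and Belousov's theorem applies.
\end{proof}

\begin{corollary}\label{cor:almostall}
A random groupoid of order $n$ is antiassociative with probability $1-O(n2^{-n})$.
\end{corollary}

\begin{proof}
It fails to be surjective with probability at most $n(1-1/n)^{n^2}\le ne^{-n}$, and it is a quasigroup with probability at most $n!/n^n\le2^{1-n}$. A given row or column has fewer than $n/4$ distinct entries with probability at most $2^n4^{-n}$.

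Fix $c$ and $u\ne v$, where without loss of generality $v\ne c$, and condition on all columns other than column $v$. If $\card{A\circ c}\ge n/4$, then column $v$ agrees with column $u$ on all rows in $A\circ c$ with probability at most $n^{-n/4}$. The same holds with rows and columns interchanged. Hence the groupoid fails to be separating with probability at most $2n2^{-n}+2n^{3-n/4}$. Now apply Theorem~\ref{thm:cancel}.
\end{proof}

\section{Surjective groupoids}\label{sec:surj}

The bound just obtained is far from the truth, because the hypotheses of Theorem~\ref{thm:cancel} can be spoiled by changing $O(n)$ cells. We now replace them by conditions that involve a positive fraction of the table.

Fix $0<\xi<1$. Choose $0<\eta<\xi$ with $(e\eta/\xi)^\xi\le e^{-2}$, and put
\[
\delta=\eta^2/32,\qquad\zeta=\eta\delta/8.
\]
Throughout this section $n=\card A$ is large in terms of these constants.

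\subsection{Generic tables}

Let $\ell,\mu\in\{0,1\}$. A pair $(y,u)$ is an \emph{$\ell$-edge} from $y$ to $u$ if $u=y\circ_\ell a$ for some $a$. An element $y$ is \emph{$\ell$-bad} if $y\circ_\ell a=a$ for at least $\zeta n$ elements $a$, or if there is $y'\ne y$ such that $y\circ_\ell a=y'\circ_\ell a$ for at least $\zeta n$ elements $a$. An element $v$ is \emph{$(\ell,\mu)$-bad} if there are $y$, not $\ell$-bad, and $(y',v')\ne(y,v)$ such that
\begin{equation}\label{eq:bad}
\bigl|\{\,y\circ_\ell a:\ a\in A,\ (y\circ_\ell a)\circ_\mu v=(y'\circ_\ell a)\circ_\mu v'\,\}\bigr|\ge4\zeta n.
\end{equation}
Let $D$ be the set of elements that are bad in any of these six senses.

\begin{definition}
We call $\alg A$ \emph{generic} if the following hold.
\begin{enumerate}[label={\upshape(G\arabic*)}]
\item For each $\ell$ and each $R\subseteq A^2$ with $\card R\le\eta n^2$, at most $\xi n^2$ pairs $(y,a)$ satisfy $(y,y\circ_\ell a)\in R$.
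\item $\card D\le6\zeta n$.
\item For each $f\colon A\to A$, at most $\xi n^2$ pairs $(y,z)$ satisfy $z\circ y=f(y\circ z)$.
\end{enumerate}
\end{definition}

The failure of (G2) or (G3) lets us predict many cells from others. A \emph{rule} is a deterministic procedure that inspects at most three cells of a table, each chosen in the light of the entries already seen, and then names a target cell and a value. It \emph{predicts} its target if the target is not an inspected cell and contains the named value.

\begin{lemma}\label{lem:predict}
Fix a list of at most $n^2$ rules. The probability that they predict at least $M$ distinct cells of a random table is at most $4^{n^2}n^{-M/16}$.
\end{lemma}

\begin{proof}
Given such a table, choose one successful rule for each predicted cell. Hide each cell independently with probability $1/2$. For each chosen rule, with probability at least $1/16$ its target is hidden and its inspected cells are not. Hence there is a sublist of at least $M/16$ successful rules whose targets are distinct and are inspected by no rule of the sublist. The table can be recovered from this sublist, its set of targets, and the entries outside that set. There are at most $2^{n^2}\cdot2^{n^2}\cdot n^{n^2-M/16}$ choices for these data.
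\end{proof}

\begin{proposition}\label{prop:generic}
A random groupoid of order $n$ is generic with probability $1-O(e^{-n^2})$.
\end{proposition}

\begin{proof}
Fix $\ell$ and $R$ as in (G1). The $n^2$ events $(y,y\circ_\ell a)\in R$ are independent, and their probabilities add up to $\card R\le\eta n^2$. At least $k=\lceil\xi n^2\rceil$ of them occur with probability at most
\[
(\eta n^2)^k/k!\le(e\eta/\xi)^{\xi n^2}\le e^{-2n^2}.
\]
There are at most $2\cdot2^{n^2}$ choices of $\ell$ and $R$, so (G1) fails with probability $O(e^{-n^2})$.

For (G2) and (G3) we exhibit $O(n^{3n})$ lists of rules, one of which predicts at least $\zeta^2n^2$ cells whenever either condition fails. By Lemma~\ref{lem:predict} this has probability $o(e^{-n^2})$. If (G2) fails, then more than $\zeta n$ elements are bad in the same sense. Write $[x,y]_\ell$ for the cell containing $x\circ_\ell y$.

Suppose that more than $\zeta n$ elements are $\ell$-bad. A list is specified by a map $y\mapsto y'$ and has a rule for each pair $(y,a)$, with target $[y,a]_\ell$. The rule names $a$ if $y'=y$. Otherwise it inspects and names $y'\circ_\ell a$. A suitable map yields at least $\zeta n$ predicted cells for each $\ell$-bad element.

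Suppose that more than $\zeta n$ elements are $(\ell,\mu)$-bad. A list is specified by a map $v\mapsto(y,y',v')$. The rule for $(v,a)$ inspects
\[
u=y\circ_\ell a,\qquad u'=y'\circ_\ell a,\qquad u'\circ_\mu v',
\]
and names the last value for the target $[u,v]_\mu$. Choose the map to witness \eqref{eq:bad} for every $(\ell,\mu)$-bad $v$. For each such $v$ there are at least $4\zeta n$ elements $a$ that give distinct targets and correct values. The target can equal $[y,a]_\ell$ or $[y',a]_\ell$ only if $a\in\{u,v\}$. It can equal $[u',v']_\mu$ only if $u=u'$ and $v=v'$, in which case $y'\ne y$. As $y$ is not $\ell$-bad, these coincidences exclude at most $2\zeta n+1$ elements $a$. So at least $\zeta n$ cells are predicted for each such $v$, and different $v$ give different cells.

Finally, suppose that (G3) fails for $f$. The rule for $(y,z)$ inspects $y\circ z$ and names $f(y\circ z)$ for the target $[z,y]_0$. These rules predict at least $\xi n^2-n\ge\zeta^2n^2$ cells.
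\end{proof}

\subsection{Expanding scales}

\begin{definition}
A number $\sigma\in(0,1)$ is an \emph{expanding scale} of $\alg A$ if, whenever $X,Y,Z\subseteq A$ satisfy $\card X\card Y\ge\sigma n^2$ and $\card Z\le\sigma n$, more than $\xi n^2$ pairs $(x,y)\in X\times Y$ have $x\circ y\notin Z$.
\end{definition}

The definition is unchanged if $\circ$ is replaced by $\circ_1$. The next lemma shows that the costs of failing to expand at different scales add up.

\begin{lemma}\label{lem:scales}
Let $k\ge2$ and $J\subseteq[k-1]$. The probability that none of the numbers $j/k$ with $j\in J$ is an expanding scale of a random groupoid is at most
\[
2^{3kn}\exp\Bigl(-\Bigl(\frac{\card J-\ln k}{k}-\xi\ln k-k\xi\ln\frac e\xi\Bigr)n^2\Bigr).
\]
\end{lemma}

\begin{proof}
For each $j\in J$ there is a set $Z_j$ with $\card{Z_j}\le jn/k$, and a set $M_j$ of at least $(j/k-\xi)n^2$ cells whose entries lie in $Z_j$. Here $M_j$ is a product $X_j\times Y_j$ with at most $\xi n^2$ cells removed. So there are at most $2^{3n}(e/\xi)^{\xi n^2}$ choices of $(Z_j,M_j)$ for each $j$.

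Fix these choices. Suppose that a cell belongs to $M_j$ exactly for the $j$ in a nonempty set $I$. It meets its requirements with probability at most
\[
\frac{\min I}{k}=\prod_{j=\min I}^{k-1}\frac j{j+1}\le\prod_{j\in I}\frac j{j+1}.
\]
By independence, all requirements are met with probability at most
\[
\prod_{j\in J}\Bigl(\frac j{j+1}\Bigr)^{\card{M_j}}\le\exp\Bigl(-n^2\sum_{j\in J}\Bigl(\frac jk-\xi\Bigr)\ln\Bigl(1+\frac1j\Bigr)\Bigr).
\]
It remains to use $j\ln(1+1/j)\ge1-1/(j+1)$ and
$\sum_{j<k}1/(j+1)\le\sum_{j<k}\ln(1+1/j)=\ln k$.
\end{proof}

\subsection{Expanding scales and trees}

We show that expanding scales exclude identities of every length. For $S,X\subseteq A$ put
\begin{align*}
\Pre_\ell(S)&=\{y\in A\setminus D:\text{there are at least $4\zeta n$ $\ell$-edges from $y$ to $S$}\},\\
\Post_\ell(X)&=\{u\in A:\text{there are at least $\eta n$ $\ell$-edges from $X$ to $u$}\}.
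\end{align*}

\begin{lemma}\label{lem:prepost}
Let $\alg A$ be generic, and let $\sigma$ be an expanding scale.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $\card S\ge(1-\sigma)n$, then $\card{\Pre_\ell(S)}\ge(1-\sigma)n$.
\item If $\card X\ge\sigma n$, then $\card{\Post_\ell(X)}\ge\sigma n$.
\item If $S\subseteq\Post_\ell(X)$ and $\card S\ge\delta n$, then $\card{\Pre_\ell(S)\cap X}\ge\eta n/4\ge\delta n$.
\item If $y\in\Pre_\ell(S)$ and $y'\ne y$, then there is $a$ with $y\circ_\ell a\in S$ and $y\circ_\ell a\ne y'\circ_\ell a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\card Y\ge\sigma n$ and $\card Z\le\sigma n$. More than $\xi n^2$ pairs $(y,a)\in Y\times A$ have $y\circ_\ell a\notin Z$. By (G1), there are then more than $\eta n^2$ $\ell$-edges from $Y$ to $A\setminus Z$.

If (i) fails, take $Y=A\setminus\Pre_\ell(S)$ and $Z=A\setminus S$. There are at most $4\zeta n^2+\card Dn\le10\zeta n^2\le\eta n^2$ such edges, a contradiction. If (ii) fails, take $Y=X$ and $Z=\Post_\ell(X)$. Again there are at most $\eta n^2$ such edges.

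In (iii) there are at least $\eta n\card S$ edges from $X$ to $S$. Elements sending fewer than $\eta\card S/2$ edges to $S$ account for at most $\eta n\card S/2$ of them. So at least $\eta n/2$ elements of $X$ send at least $\eta\card S/2\ge4\zeta n$ edges to $S$. At most $6\zeta n\le\eta n/4$ of these elements lie in $D$.

Item (iv) holds because $y$ is not $\ell$-bad.
\end{proof}

The lower bound in (iii) does not depend on $\card S$. This is why nothing is lost when the lemma is applied arbitrarily many times.

\begin{proposition}\label{prop:noidentity}
Let $\alg A$ be a generic surjective groupoid of order $n>\delta^{-2}$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $\alg A$ has an expanding scale, then it is antiassociative.
\item If $\alg A$ has expanding scales $\sigma,\tau$ with $\sigma\le\tau^2$, then it satisfies no nontrivial linear identity.
\end{enumerate}
\end{proposition}

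\begin{proof}
In case (i), let $\sigma=\tau$ be an expanding scale. Put $W_\varepsilon=A$ and $W_{w\ell}=\Pre_\ell(W_w)$. By induction, using \eqref{eq:step} and items (i) and (iv) of Lemma~\ref{lem:prepost}, we have $\card{W_w}\ge(1-\sigma)n$, and every element of $W_w$ is isolated under $\equiv_w$.

This excludes alternative (a) of Lemma~\ref{lem:reduce}(ii). Under alternative (b), there is a function $f$ such that $z\circ y=f(y\circ z)$ whenever $z\circ y\in W_w$. As $\sigma$ is expanding, there are more than $\xi n^2$ such pairs, contrary to (G3).

By Lemma~\ref{lem:reduce}, it remains to show that $\sim^{w,\mu}_{p,q}$ has more than $n$ classes whenever $p\ne\varepsilon$, where in case (i) we may assume $q=\varepsilon$. Fix these data and omit the superscripts. Write $p=\ell_1\cdots\ell_r$, and define
\[
X_r=A,\qquad X_{i-1}=\Post_{\ell_i}(X_i)\quad(1\le i\le r).
\]
Define sets $Y_i$ from $q$ in the same way; if $q=\varepsilon$, then $Y_0=A$. Lemma~\ref{lem:prepost}(ii) gives $\card{X_0},\card{Y_0}\ge\tau n$. In both cases, therefore, $\card{X_0}\card{Y_0}\ge\sigma n^2$. For $v\in Y_0$ put
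\[
S_v=\{u\in X_0:u\circ_\mu v\in W_w\}.
\]
Since $\sigma$ is expanding, $\sum_v\card{S_v}>\xi n^2$. Hence at least $\xi n/2$ elements $v\in Y_0$ have $\card{S_v}\ge\xi n/2\ge\delta n$. At least $\eta n/4$ of them lie outside $D$. Fix one such $v$.

We first claim that $(y,v)$ is isolated under $\sim_{\ell_1,\varepsilon}$ for every $y\in\Pre_{\ell_1}(S_v)$. Suppose that $(y,v)\sim_{\ell_1,\varepsilon}(y',v')$. Whenever $y\circ_{\ell_1}a\in S_v$, the element $(y\circ_{\ell_1}a)\circ_\mu v$ is isolated under $\equiv_w$, so it equals $(y'\circ_{\ell_1}a)\circ_\mu v'$. Thus \eqref{eq:bad} holds. As $y,v\notin D$, we conclude that $(y',v')=(y,v)$.

Next, suppose that $(u,v)$ is isolated under $\sim_{p',q'}$ for all $u$ in a set $S$. Then $(y,v)$ is isolated under $\sim_{p'\ell,q'}$ for all $y\in\Pre_\ell(S)$. Indeed, by \eqref{eq:step} any pair $(y',v')$ equivalent to it satisfies $(y'\circ_\ell a,v')=(y\circ_\ell a,v)$ whenever $y\circ_\ell a\in S$. This gives $v'=v$, and $y'=y$ by Lemma~\ref{lem:prepost}(iv).

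Now start with $S_v\subseteq X_0$ and apply $S\mapsto\Pre_{\ell_i}(S)\cap X_i$ for $i=1,\dots,r$. By Lemma~\ref{lem:prepost}(iii), each resulting set has at least $\eta n/4$ elements. By the last two paragraphs, $(y,v)$ is isolated under $\sim_{p,\varepsilon}$ for all $y$ in the final set. Letting $v$ vary, we obtain at least $\eta^2n^2/16=2\delta n^2$ pairs in $A\times Y_0$ that are isolated under $\sim_{p,\varepsilon}$.

At least $\delta n$ elements $y$ are each the first coordinate of at least $\delta n$ of these pairs. For each such $y$, apply the propagation argument to the second coordinate, along $q$ and the sets $Y_i$. It yields at least $\delta n$ elements $z$ for which $(y,z)$ is isolated under $\sim_{p,q}$. So this relation has at least $\delta^2n^2>n$ classes.
\end{proof}

\subsection{The number of surjective exceptions}

The following construction provides a matching lower bound for bracketing identities.

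\begin{example}\label{ex:lower}
Let $n\ge3$ and $A=\{0,\dots,n-2\}\cup\{\iota\}$. Put $\iota\circ y=y$ and $0\circ y=0$ for all $y$. For $1\le x\le n-2$ and each $y$, let $x\circ y$ be an arbitrary element of $\{0,\dots,x-1\}$. This gives
\[
((n-2)!)^n=n^{n^2}e^{-(1+o(1))n^2}
\]
surjective groupoids. Take the two terms $(x_1x_2)x_3$ and $x_1(x_2x_3)$, and multiply each on the right successively by $x_4,\dots,x_{n+1}$. The resulting bracketings agree in all these groupoids. If $x_1=\iota$, the two starting terms already have the same value, and otherwise both results are $0$.
\end{example}

\begin{theorem}\label{thm:surj}
The number of surjective groupoids on $[n]$ that satisfy a nontrivial bracketing identity is
\[
n^{n^2}e^{-(1+o(1))n^2}.
\]
At most $n^{n^2}e^{-(3/4-o(1))n^2}$ surjective groupoids on $[n]$ satisfy a nontrivial linear identity.
\end{theorem}

\begin{proof}
Let $\omega>0$. Choose $k\ge2$ with $(2+\ln k)/k<\omega$, and then $\xi$ with $\xi\ln k+k\xi\ln(e/\xi)<\omega$. By Proposition~\ref{prop:generic}, nongeneric groupoids contribute a proportion $O(e^{-n^2})$.

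A generic surjective groupoid with a nontrivial bracketing identity has no expanding scale, by Proposition~\ref{prop:noidentity}(i). By Lemma~\ref{lem:scales} with $J=[k-1]$, the proportion of these is at most $2^{3kn}e^{-(1-2\omega)n^2}$. The lower bound is Example~\ref{ex:lower}.

Now let a generic surjective groupoid satisfy a nontrivial linear identity. If some of the numbers $j/k$ are expanding scales, let $\tau$ be the largest. By Proposition~\ref{prop:noidentity}(ii), all of them lie in $(\tau^2,\tau]$, an interval of length at most $1/4$. So in every case at least $3k/4-2$ of the numbers $j/k$, $j\in[k-1]$, are not expanding. Summing Lemma~\ref{lem:scales} over the possible sets $J$ bounds the proportion by $2^{k+3kn}e^{-(3/4-2\omega)n^2}$. As $\omega$ is arbitrary, both upper bounds follow.
\end{proof}

\section{Groupoids with a given core}

We now count the ways in which a groupoid can collapse to its core. For $n\ge m\ge1$ define $F(n,m)$ by $F(m,m)=1$ and
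\begin{equation}\label{eq:rec}
F(n,m)=\sum_{s=1}^{n-m}(-1)^{s-1}\binom ns(n-s)^{s(2n-s)}F(n-s,m)\qquad(n>m).
\end{equation}

\begin{lemma}\label{lem:count}
Let $\mathcal K$ be an isomorphism-closed class of surjective groupoids of order $m$, with $g$ members on the set $[m]$. For $n\ge m$, exactly $gF(n,m)$ groupoids on $[n]$ have their core in $\mathcal K$.
\end{lemma}

\begin{proof}
This is clear for $n=m$. For $n>m$, each of the groupoids in question has an element outside $A\circ A$. Let $S$ be a set of $s\ge1$ such elements, so that $s\le n-m$. Then $B=A\setminus S$ is a subgroupoid with $A^{(k+1)}\subseteq B^{(k)}\subseteq A^{(k)}$ for all $k$, so it has the same core as $A$. Conversely, given $S$, we may choose any groupoid on $B$ with core in $\mathcal K$, and fill the remaining $s(2n-s)$ cells arbitrarily with elements of $B$. Inclusion--exclusion over $S$ and induction give the claim.
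\end{proof}

The asymptotic behaviour of $F(n,m)$ is governed by the entire function
\[
E(x)=\sum_{s\ge0}\frac{(-x)^s}{s!}e^{-s(s-1)}.
\]
It is positive on $[0,1]$ and negative at $1.1$. Let $\rho=1.07813\ldots$ be its least positive zero, and put
\[
\nu_s=\frac{(-\rho)^s}{s!}e^{-s(s-1)},\qquad
\theta=-\frac{\sum_s(s^3-s)\nu_s}{3\sum_ss\nu_s}=0.1660\ldots.
\]
Thus
\begin{equation}\label{eq:theta}
\sum_s\nu_s=0\quad\text{and}\quad\sum_s\nu_s\Bigl(\frac{s^3-s}3+\theta s\Bigr)=0.
\end{equation}
Finally, let
\[
h_n=n!\prod_{j=1}^{n-1}j^{2j+1},\qquad\psi_n=n^\theta\rho^{-n},\qquad H_n=h_n\psi_n.
\]

\begin{proposition}\label{prop:F}
There is an absolute constant $C$ such that
\[
C^{-1}\le F(n,m)H_m/H_n\le C\quad\text{for all }n\ge m\ge1.
\]
For each $m$, this quantity tends to a limit $L_m$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Fix $m$; all implied constants will be independent of $m$. Put $\phi_n=F(n,m)h_m/h_n$. Then $\phi_m=1$, and \eqref{eq:rec} becomes
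\begin{equation}\label{eq:phi}
\sum_{s=0}^{n-m}(-1)^s\frac{b_{n,s}}{s!}\phi_{n-s}=0\quad(n>m),\qquad
b_{n,s}=\prod_{j=n-s}^{n-1}\Bigl(\frac{n-s}j\Bigr)^{2j+1}.
\end{equation}
We have $1=b_{n,0}=b_{n,1}\ge b_{n,2}\ge\cdots$. For $j\ge k\ge1$, the inequality $\ln(j/k)\ge2(j-k)/(j+k)$ gives $(2j+1)\ln(j/k)\ge2(j-k)$. Hence
\begin{equation}\label{eq:b}
b_{n,s}\le e^{-s(s-1)}.
\end{equation}

We claim that $\phi_n>0$ and $r_n:=\phi_{n-1}/\phi_n\in[1,1.1]$ for all $n>m$. Assuming this for smaller indices, \eqref{eq:phi} gives
\begin{equation}\label{eq:ratio}
\frac{\phi_n}{\phi_{n-1}}=\sum_{s=1}^{n-m}(-1)^{s-1}\frac{b_{n,s}}{s!}\,r_{n-1}\cdots r_{n-s+1}.
\end{equation}
The terms alternate in sign and decrease in absolute value. The first is $1$, and the second has absolute value at most $1.1e^{-2}/2<0.075$. So the sum lies in $[0.925,1]$, which proves the claim.

Next we show that $\psi_n$ nearly satisfies \eqref{eq:phi}. For $n>m$ put
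\[
\Delta_n=\sum_{s=0}^{n-m}(-1)^s\frac{b_{n,s}}{s!}\frac{\psi_{n-s}}{\psi_n}
=\sum_{s=0}^{n-m}\frac{(-\rho)^s}{s!}\,b_{n,s}\Bigl(1-\frac sn\Bigr)^\theta.
\]
Let $s\le n/2$ and $k=n-s$. For $0\le i<s$ we have
\[
(2k+2i+1)\ln(1+i/k)=2i+(i^2+i)/k+O(s^3/k^2).
\]
Summing over $i$, we obtain $b_{n,s}(1-s/n)^\theta=e^{-s(s-1)-x}$, where
\[
x=\frac1n\Bigl(\frac{s^3-s}3+\theta s\Bigr)+O(s^4/n^2),
\]
and $x\ge0$ by \eqref{eq:b}. Since $\lvert e^{-x}-1+x\rvert\le x^2/2$, the $s$-th term of $\Delta_n$ is
\[
\nu_s\Bigl(1-\frac1n\Bigl(\frac{s^3-s}3+\theta s\Bigr)+O(s^6/n^2)\Bigr).
\]
Let $s_0=\min(n/2,n-m)$. By \eqref{eq:b}, the terms with $s>s_0$ contribute $O(2^{-s_0})$ to $\Delta_n$, and they contribute the same order to the two series in \eqref{eq:theta}. Those series vanish, so $\Delta_n=O(n^{-2}+2^{m-n})$. In particular, $\sum_{n>m}\lvert\Delta_n\rvert=O(1)$.

Put $\bar r_n=\psi_{n-1}/\psi_n\in[1/2,1.1]$ and $d_n=\lvert r_n-\bar r_n\rvert$. By the definition of $\Delta_n$, equation \eqref{eq:ratio} holds for $\psi$ and $\bar r$ in place of $\phi$ and $r$, with the additional term $\Delta_n/\bar r_n$ on the right. Subtracting the two equations and using $d_n\le1.21\lvert1/r_n-1/\bar r_n\rvert$, we get
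\[
d_n\le2.42\,\lvert\Delta_n\rvert+1.21\sum_{s=2}^{n-m}\frac{e^{-s(s-1)}}{s!}\,1.1^{s-2}\sum_{i=1}^{s-1}d_{n-i}.
\]
Now $1.21\sum_{s\ge2}(s-1)1.1^{s-2}e^{-s(s-1)}/s!<0.1$. Summing over $m<n\le N$ therefore gives $\sum d_n\le O(1)+0.1\sum d_n$, uniformly in $N$. Thus $\sum_{n>m}\lvert\ln(\bar r_n/r_n)\rvert=O(1)$. Both assertions follow, because
\[
F(n,m)\frac{H_m}{H_n}=\phi_n\frac{\psi_m}{\psi_n}=\prod_{k=m+1}^n\frac{\bar r_k}{r_k}.\qedhere
\]
\end{proof}

\section{The number of groupoids with a nontrivial identity}

Theorem~\ref{thm:surj} and Proposition~\ref{prop:F} together give our main result. Put
\[
\lambda=e^2\rho=7.966\ldots,\qquad\kappa=\theta+\tfrac16=0.3327\ldots.
\]

\begin{theorem}\label{thm:main}
There are constants $0<c_{\mathrm{br}}<c_{\mathrm{lin}}$ such that the following hold as $n\to\infty$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item The proportion of groupoids on $[n]$ that satisfy a nontrivial bracketing identity is
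\[
(c_{\mathrm{br}}+o(1))\,n^{n+\kappa}\lambda^{-n}e^{-n^2/2}.
\]
\item The proportion of groupoids on $[n]$ that satisfy a nontrivial linear identity is
\[
(c_{\mathrm{lin}}+o(1))\,n^{n+\kappa}\lambda^{-n}e^{-n^2/2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix one of the two kinds of identity. Let $f_n$ be the number of groupoids on $[n]$ satisfying a nontrivial identity of that kind, and let $g_n$ be the number of surjective ones among them. By Lemmata~\ref{lem:core} and~\ref{lem:count},
\begin{equation}\label{eq:sum}
\frac{f_n}{H_n}=\sum_{m=1}^n\frac{g_m}{H_m}\cdot\frac{F(n,m)H_m}{H_n}.
\end{equation}
We use Stirling's formula and the classical estimate
\[
\prod_{j\le n}j^j\sim G\,n^{n^2/2+n/2+1/12}e^{-n^2/4},
\]
where $G$ is the Glaisher--Kinkelin constant. Since $h_n=n!\,(n-1)!\prod_{j<n}j^{2j}$, they give
\begin{equation}\label{eq:H}
H_n\sim2\pi G^2\,n^{n^2}\,n^{n+\kappa}\lambda^{-n}e^{-n^2/2}.
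\end{equation}
By Theorem~\ref{thm:surj}, it follows that $g_m/H_m\le e^{-(1/4-o(1))m^2}$. Proposition~\ref{prop:F} now allows us to apply dominated convergence in \eqref{eq:sum}. Together with \eqref{eq:H}, this proves the asymptotic formula with the constant
\[
2\pi G^2\sum_{m\ge1}\frac{L_mg_m}{H_m}.
\]
Every $L_m$ is positive and $g_1=1$, so this constant is positive. The two-element NAND groupoid is surjective and commutative, but antiassociative \cite[Theorem~3.6]{BHS}. Hence $c_{\mathrm{lin}}>c_{\mathrm{br}}$.
\end{proof}

\begin{remark}
Linearity cannot be dropped. A finite groupoid has only finitely many unary term operations, so it always satisfies a nontrivial identity in one variable.
\end{remark}

We finish with two consequences. The first describes a typical exception.

\begin{corollary}\label{cor:core}
Choose a groupoid uniformly from those on $[n]$ that are not antiassociative. As $n\to\infty$, the order of its core converges in distribution. The limiting probability $\pi_m$ of order $m$ is positive for every $m$, and $\pi_m=e^{-(1/2+o(1))m^2}$ as $m\to\infty$.
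\end{corollary}

\begin{proof}
The probability of order $m$ is $g_mF(n,m)/f_n$. By the proof of Theorem~\ref{thm:main}, it tends to
\[
\pi_m=\frac{L_mg_m/H_m}{\sum_kL_kg_k/H_k},
\]
and these limits add up to $1$. Groups show that $g_m\ge1$. The estimate follows from $C^{-1}\le L_m\le C$, Theorem~\ref{thm:surj} and \eqref{eq:H}.
\end{proof}

The second shows that the conclusion survives a good deal of conditioning. The \emph{associative-commutative spectrum} \cite{HL} counts the operations induced by linear terms with variable set $\{x_1,\dots,x_N\}$. It equals $N!\,C_{N-1}$ for all $N$ if no nontrivial linear identity holds.

\begin{corollary}
Prescribe the entries of any $o(n^2/\ln n)$ cells of a multiplication table on $[n]$. All but a proportion at most $e^{-(1/2-o(1))n^2}$ of its completions have associative spectrum $C_{N-1}$ and associative-commutative spectrum $N!\,C_{N-1}$, simultaneously for all $N$. This applies, for instance, to idempotent groupoids. The same bound holds for the proportion of exceptional isomorphism types of groupoids of order $n$.
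\end{corollary}

\begin{proof}
There are $n^{n^2}e^{-o(n^2)}$ completions, and at least $n^{n^2}/n!=n^{n^2}e^{-o(n^2)}$ isomorphism types. Apply Theorem~\ref{thm:main}(ii).
\end{proof}

\section{Open problems}

For linear identities, Theorem~\ref{thm:surj} places the exponent for surjective groupoids between $3/4$ and $1$. This gap does not affect Theorem~\ref{thm:main}, which needs only an exponent greater than $1/2$.

\begin{problem}
Is the proportion of surjective groupoids of order $n$ with a nontrivial linear identity equal to $e^{-(1+o(1))n^2}$?
\end{problem}

The identities supplied by Lemma~\ref{lem:core} have size exponential in the number of steps needed to reach the core.

\begin{problem}
Determine the size of the shortest nontrivial bracketing identity of a typical groupoid of order $n$ that is not antiassociative.
\end{problem}

Commutative groupoids are too rare to be covered by our estimates, and associative spectra are also defined for operations of higher arity \cite{LiW}.

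\begin{problem}
Find the analogues of Theorem~\ref{thm:main} for commutative groupoids and for operations of higher arity.
\end{problem}

\end{document}
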